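\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\jap}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[NLS ground state at the endpoint powers]{The ground state of the
nonlinear Schr\"odinger equation at the endpoint powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carles, Chauleur, Ferriere and
Pelinovsky on the ground state of the nonlinear Schr\"odinger equation, as the
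power tends to either end of the subcritical range. Both limits are deduced
from one elementary estimate, which places the ground state between a Gaussian
and an algebraic profile. At the logarithmic endpoint, the two profiles merge
into the Gausson. At the critical endpoint, the upper one becomes the
Aubin--Talenti soliton, and the limit in $H^1$ follows by dominated
convergence. No variational argument is needed. The proof also shows that the
error in the first order expansion about the Gausson is quadratic in $H^1$, in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the dependence on $\si$ of the ground state, that is, of the
positive radial solution in $H^1(\R^d)$, of
\begin{equation}\label{eq:phi}
  -\Delta\phi+\phi=|\phi|^{2\si}\phi,\qquad x\in\R^d .
\end{equation}
It exists \cite{BGK,BL} and is unique \cite{Kwong} for $0<\si<\si_*$, where
$\si_*=\frac2{d-2}$ if $d\ge3$ and $\si_*=\infty$ if $d=1,2$. At each end of
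this range, a rescaling produces an explicit limit.

For small $\si$, one sets $u_\si(x)=\phi(x/\sqrt\si)$, so that
\begin{equation}\label{eq:u}
  \Delta u_\si+\frac{u_\si^{2\si}-1}{\si}\,u_\si=0 .
\end{equation}
The formal limit $\Delta u+u\ln u^2=0$ is solved by the Gausson \cite{BM},
\[
  u_0(x)=e^{(d-|x|^2)/2}.
\]
Wang and Zhang \cite{WZ} proved by variational methods that $u_\si\to u_0$.
Starting from their theorem, Carles, Chauleur, Ferriere and Pelinovsky
\cite{CCFP} obtained the next term of the expansion.

For $d\ge3$ and $\si\to\si_*$, the ground state concentrates. Once normalized
by its maximum, it approaches the soliton of Aubin \cite{Aubin} and Talenti
\cite{Talenti},
\[
  w_*(x)=(1+a|x|^2)^{-(d-2)/2},\qquad a=\frac1{d(d-2)},\qquad
  \Delta w_*+w_*^{2\si_*+1}=0 .
\]
Uniform convergence, the blow-up rate and the concentration of the energy were
obtained by ODE methods in \cite{GS,GPPS,FG}. Convergence in $H^1$ for $d\ge5$
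is proved in \cite{CCFP}, by a variational argument unrelated to the one used
at the other endpoint.

We show that a single estimate governs both limits. For all $d$ and $\si$, the
function $z=-u_\si'/(ru_\si)$, where $r=|x|$, satisfies
\begin{equation}\label{eq:key}
  0\le\Bigl(\frac1z\Bigr)'\le\si r .
\end{equation}
Gaussians give equality on the left, and the profiles $(1+cr^2)^{-1/\si}$ give
equality on the right. The proof consists in finding the sign of two Pohozaev
functions, and it locates $u_\si(0)$ at the same time. From
\eqref{eq:key} we recover in full the three theorems of
\cite[Section~2]{CCFP}, without using any result of \cite{CCFP,WZ} or of
\cite{GS,GPPS,FG}.

The method has well-known antecedents. Upper bounds by an Aubin--Talenti
profile, derived from the sign of a Pohozaev function, go back to Atkinson and
Peletier \cite{AP86,AP87}, and a comparison of this kind enters the analysis of
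\cite{GPPS}. The positivity of several such functions, and the monotonicity of
$-ru'/u$, are presented in \cite[Proposition~2.5]{Tang}. Riccati equations were
used for the logarithmic problem in \cite{Troy}. Passing from a uniform decay
estimate to convergence in Lebesgue spaces is also a familiar step, see
\cite[Section~3]{AIIKN}. What we add is the exponent $1/\si$ in place of
$1/\si_*$, together with the Gaussian lower bound. These make the comparison
valid in every dimension and exact as $\si\to0$. We are not aware of an earlier
statement of \eqref{eq:key}.

Section~\ref{sec:main} contains the statements. The basic estimate and the
differentiability in $\si$ are proved in Section~\ref{sec:bounds}.
Sections~\ref{sec:log} and~\ref{sec:alg}, which are independent of each other,
treat $\si\to0$ and $\si\to\si_*$.

\smallskip

{\bf Notations.} A radial function is identified with its profile, and a prime
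on it denotes the radial derivative. We write $L^2_r$ and $H^s_r$ for the
radial subspaces of $L^2(\R^d)$ and $H^s(\R^d)$, $B_R$ for the ball of radius
$R$ centered at the origin, and $\jap r=(1+r^2)^{1/2}$. Constants $C$ depend
neither on the space variable nor on $\si$, when $\si$ is close to the endpoint
under study.

\section{Main results}\label{sec:main}

Set $\alpha=\alpha(\si)=u_\si(0)$. The linearization of \eqref{eq:u} at $u_\si$
is
\[
  \cL_\si=-\Delta+V_\si,\qquad
  V_\si=\frac{1-u_\si^{2\si}}{\si}-2u_\si^{2\si}.
\]
As in \cite{CCFP}, we take for granted two classical facts, valid for $d\ge1$
and $0<\si<\si_*$.
\begin{itemize}
\item[(F1)] Equation \eqref{eq:u} has exactly one positive solution $u_\si$ in
  $H^1_r$. It is smooth, $u_\si'(r)<0$ for $r>0$, and $u_\si$, $u_\si'$ decay
  exponentially \cite{BGK,BL,Kwong}.
\item[(F2)] If $\psi\in H^1_r$ and $\cL_\si\psi=0$, then $\psi=0$
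  (\cite{Kwong,Weinstein}, see also \cite[Lemma~2.1]{CGNT}).
\end{itemize}
Nothing else about ground states is assumed. Theorems~\ref{th:dep},
\ref{th:log} and~\ref{th:alg} below contain the theorems with the same numbers
in \cite{CCFP}.

\subsection{Dependence on $\si$}

\begin{theorem}\label{th:dep}
The map $\si\mapsto u_\si$ is of class $\cC^1$ from $(0,\si_*)$ to $H^2_r$. Its
derivative $\chi_\si$ belongs to $H^2_r\cap\cC^2$, and is the only solution in
$H^1_r$ of
\begin{equation}\label{eq:chi}
  \cL_\si\chi_\si=h_\si:=\frac{1-u_\si^{2\si}}{\si^2}\,u_\si
  +\frac1\si\,u_\si^{2\si+1}\ln u_\si^2 .
\end{equation}
The function $\alpha$ is $\cC^1$ on $(0,\si_*)$, and $\alpha'(\si)=\chi_\si(0)$.
\end{theorem}

\subsection{The limit $\si\to0$}

\begin{theorem}\label{th:log}
Let $d\ge1$, and define $e_\si$ by
\[
  u_\si=u_0+\si\mu_0+\si e_\si,\qquad
  \mu_0(r)=\frac{d(d-4)+4(1-d)r^2+r^4}{12}\,u_0(r).
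\]
As $\si\to0$, we have $\|e_\si\|_{H^1}=\cO(\si)$, and $e_\si\to0$ in
$H^k(\R^d)$ for every $k$. In particular, $u_\si\to u_0$ and $e_\si\to0$ in
$H^1_r\cap\cC^{2,\gamma}(\R^d)\cap\cC^\infty_{\rm loc}$ for every
$\gamma\in(0,1)$. The function $\alpha$ extends to a $\cC^1$ function on
$[0,\si_*)$, with
\[
  \alpha(0)=e^{d/2},\qquad \alpha'(0)=\frac{d(d-4)}{12}\,e^{d/2}.
\]
\end{theorem}

The corrector $\mu_0$ was found in \cite{CCFP}, where $e_\si\to0$ is proved in
$H^s_r\cap\cC^\infty_{\rm loc}$ for $0\le s<1$. For $d\ge2$, the estimate
$e_\si=\cO(\si)$ is left open there, even in $L^2$, for lack of a lower bound
on $u_\si$ (see \cite[Section~4.4.1]{CCFP}).

\subsection{The limit $\si\to\si_*$}

For $d\ge3$, define $w_\si$ and $\epsilon=\epsilon(\si)$ by
\begin{equation}\label{eq:scale}
  u_\si(r)=\alpha\,w_\si(\rho),\qquad \rho=\frac{\alpha^\si r}{\sqrt\si},\qquad
  \epsilon=\alpha^{-2\si}.
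\end{equation}
Then $0<w_\si\le1$, and
\begin{equation}\label{eq:w}
  w_\si''+\frac{d-1}\rho\,w_\si'+w_\si^{2\si+1}=\epsilon w_\si,\qquad
  w_\si(0)=1,\quad w_\si'(0)=0 .
\end{equation}

\begin{theorem}\label{th:alg}
Let $d\ge3$. As $\si\to\si_*$, we have $w_\si\to w_*$ in $W^{1,\infty}(\R^d)$
and $w_\si'\to w_*'$ in $L^2_r$. If $d\ge5$, then $w_\si\to w_*$ in $H^1_r$,
and
\[
  \epsilon(\si)\sim c_d\,(\si_*-\si),\qquad
  \alpha(\si)\sim\bigl(c_d\,(\si_*-\si)\bigr)^{-(d-2)/4},
\]
where
\[
  c_d=\frac{(d-2)^2(d-4)}{8d(d-1)}=\frac{1-\si_*}{2\si_*(1+\si_*)(2+\si_*)} .
\]
Thus $\epsilon$, extended by $\epsilon(\si_*)=0$, has the left derivative
$\epsilon'(\si_*)=-c_d$.
\end{theorem}

The asymptotic formula for $\alpha$ is originally due to \cite{GPPS}. The proof
of the $H^1$ convergence in \cite{CCFP} combines constrained minimization
problems, the continuity of the sharp Gagliardo--Nirenberg constant, a Fourier
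multiplier theorem, the Hardy--Littlewood--Sobolev inequality and radial
compactness. None of these is needed here.

\subsection{The estimate behind both limits}

Define $\beta$ and $\delta>0$ by
\begin{equation}\label{eq:beta}
  \alpha^{2\si}=1+d\si\beta,\qquad \delta=1-\frac{d-2}2\,\si .
\end{equation}
Note that $\delta=1-\si/\si_*$ when $d\ge3$.

\begin{proposition}\label{prop:key}
Let $d\ge1$ and $0<\si<\si_*$. Then \eqref{eq:key} holds for $r>0$, and
\begin{gather}
  \frac1\delta\le\beta\le1+d\si\beta,\label{eq:center}\\
  \alpha\,e^{-\beta r^2/2}\le u_\si(r)\le
  \alpha\Bigl(1+\frac{\si\beta r^2}2\Bigr)^{-1/\si},\qquad r\ge0 .
  \label{eq:sandwich}
\end{gather}
\end{proposition}

\begin{remark}
For $d=1$, one has $\beta=1$ and $u_\si=\alpha(\cosh s)^{-1/\si}$ with
$s=r\sqrt\si$. In this case \eqref{eq:sandwich} reduces to
$1+s^2/2\le\cosh s\le e^{s^2/2}$.
\end{remark}

\section{Pointwise bounds and differentiability for $\si\in(0,\si_*)$}
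\label{sec:bounds}

\subsection{Proof of Proposition~\ref{prop:key}}

Write
\[
  u=u_\si,\qquad g=\frac{u^{2\si}-1}\si,\qquad z=-\frac{u'}{ru}.
\]
By (F1), $z>0$ on $(0,\infty)$. Since $\Delta u(0)=d\,u''(0)$, the function $z$
extends continuously by $z(0)=g(0)/d=\beta$. The equation $\Delta u+gu=0$
gives
\begin{equation}\label{eq:system}
  u'=-rzu,\qquad rz'=r^2z^2-dz+g,\qquad g'=-2rz(1+\si g).
\end{equation}
Consider the two functions
\begin{alignat*}{2}
  P&:=r^{d+1}u^2z'&&=r^d(u')^2+d\,r^{d-1}uu'+r^dgu^2,\\
  Q&:=r^{d+1}u^2(z'+\si rz^2)&&=P+\si r^d(u')^2 .
\end{alignat*}
The expressions on the right show that both tend to $0$ as $r\to0$ and as
$r\to\infty$. From the equation,
\begin{align*}
  \bigl(r^d(u')^2\bigr)'&=(2-d)r^{d-1}(u')^2-2r^dguu',\\
  \bigl(r^{d-1}uu'\bigr)'&=r^{d-1}(u')^2-r^{d-1}gu^2,\\
  \bigl(r^dgu^2\bigr)'&=d\,r^{d-1}gu^2+2r^d(g+u^{2\si})uu'.
\end{align*}
Adding up, and using $u^{2\si}-\si g=1$, we find
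\begin{alignat}{2}
  P'&=2r^{d-1}(u')^2+2r^du^{2\si+1}u'&&=2r^{d+1}u^2z\,(z-u^{2\si}),
  \label{eq:P}\\
  Q'&=2\delta r^{d-1}(u')^2+2r^duu'&&=2r^{d+1}u^2z\,(\delta z-1).
  \label{eq:Q}
\end{alignat}

\emph{The sign of $P$.} Suppose that $P$ is positive somewhere. Then it has a
positive maximum at some $r_0>0$. At that point, $z=u^{2\si}$ by \eqref{eq:P},
and $z'>0>u'$. Hence $z>u^{2\si}$, and so $P'>0$, just to the right of $r_0$.
This is impossible at a maximum. Therefore $P\le0$, that is, $z'\le0$. Moreover
$\beta\le\alpha^{2\si}$, since otherwise \eqref{eq:P} would make $P$ positive
near $r=0$.

\emph{The sign of $Q$.} We now know that $\delta z-1$ is nonincreasing. By
\eqref{eq:Q}, $Q'$ can only change sign from positive to negative. As $Q$
vanishes at both ends, $Q\ge0$, that is, $-z'\le\si rz^2$. Moreover
$\delta\beta\ge1$, since otherwise $Q'$ would be negative on all of
$(0,\infty)$.

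This proves \eqref{eq:key} and \eqref{eq:center}. Integrating \eqref{eq:key},
we get
\begin{equation}\label{eq:z}
  \frac{\beta}{1+\si\beta r^2/2}\le z(r)\le\beta ,
\end{equation}
and \eqref{eq:sandwich} follows by integrating $(\ln u)'=-rz$. \qed

\smallskip

For later use, note that the integral of \eqref{eq:Q} over $(0,\infty)$ is the
classical Pohozaev identity
\begin{equation}\label{eq:Poh}
  2\delta\,\|u_\si'\|_{L^2}^2=d\,\|u_\si\|_{L^2}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{th:dep}}

This is the usual application of the implicit function theorem, as in
\cite{CCFP}. Let $X$ be the space of continuous functions in $L^2_r$ which
vanish at infinity, with the norm of $L^2\cap L^\infty$. Let
$Y=\{u\in X:\Delta u\in X\}$, with the graph norm. Then $Y\subset H^2_r$, and
the formula $u'(r)=r\int_0^1\theta^{d-1}(\Delta u)(\theta r)\,\dd\theta$ shows
that $Y$ embeds continuously in $\cC^2_{\rm loc}$. For $\si>0$, the operator
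$1-\si\Delta:Y\to X$ is an isomorphism, whose inverse is the convolution with a
positive integrable kernel. The map
\[
  F:Y\times(0,\infty)\to X,\qquad F(u,\si)=(1-\si\Delta)u-u_+^{2\si+1},
\]
is $\cC^1$, because $t_+^{2\si}$ and $t_+^{2\si}\ln t_+$ (taken to be $0$ for
$t\le0$) are continuous in $(t,\si)\in\R\times(0,\infty)$. We have
$F(u_\si,\si)=0$ and
\[
  D_uF(u_\si,\si)=(1-\si\Delta)-(2\si+1)u_\si^{2\si}=\si\cL_\si .
\]
Since $u_\si$ vanishes at infinity, multiplication by $u_\si^{2\si}$ is compact
from $Y$ to $X$, by Ascoli's theorem. So $\cL_\si:Y\to X$ is Fredholm of index
zero, and it is invertible by (F2).

Through each point $(u_\si,\si)$ there passes therefore a $\cC^1$ curve of
nonzero solutions of $u=(1-\si\Delta)^{-1}u_+^{2\si+1}$, parametrized by $\si$.
These solutions are positive, so by (F1) they are the ground states. Thus
$\si\mapsto u_\si$ is $\cC^1$ with values in $Y$. Differentiating
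$F(u_\si,\si)=0$ gives \eqref{eq:chi}, and evaluation at the origin gives
$\alpha'(\si)=\chi_\si(0)$. The uniqueness of $\chi_\si$ is (F2). \qed

\section{The limit $\si\to0$: expansion about the Gausson}\label{sec:log}

In this section $\si$ is small. How small may depend on $d$ and on the integers
$N$ and $k$ below.

\subsection{Leading order}

By \eqref{eq:center}, $1/\delta\le\beta\le1/(1-d\si)$. Hence
\[
  \beta=1+\cO(\si),\qquad
  \ln\alpha=\frac{\ln(1+d\si\beta)}{2\si}=\frac d2+\cO(\si).
\]
Take logarithms in \eqref{eq:sandwich}, and use $\ln(1+t)\ge t-t^2/2$ for
$t\ge0$. With $\ell_\si=\ln u_\si^2$ and $\ell_0=\ln u_0^2=d-r^2$, this gives
\begin{equation}\label{eq:ell}
  -C\jap r^2\le\ell_\si\le C,\qquad |\ell_\si-\ell_0|\le C\si\jap r^4 .
\end{equation}
For $\si\le1/N$ and $t\ge0$, Bernoulli's inequality gives
$(1+\si t)^{1/\si}\ge(1+t/N)^N$. So \eqref{eq:sandwich} also yields
\begin{equation}\label{eq:decay}
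  u_\si(r)\le C_N\jap r^{-2N}\qquad\text{for every }N .
\end{equation}
Finally,
\begin{equation}\label{eq:diff}
  |u_\si-u_0|\le(u_\si+u_0)\,|\ell_\si-\ell_0|\le C\si\jap r^4(u_\si+u_0),
\end{equation}
and therefore $u_\si\to u_0$ in $L^2\cap L^\infty$.

\begin{lemma}\label{lem:Hk}
For every $k$, $u_\si$ remains bounded in $H^k(\R^d)$ as $\si\to0$.
\end{lemma}

\begin{proof}
On $B_2$, by \eqref{eq:ell}, $u_\si$ takes its values in a fixed compact subset
of $(0,\infty)$. On that set, each derivative of $t\mapsto t(t^{2\si}-1)/\si$
is bounded uniformly in $\si$. Interior elliptic estimates then bound $u_\si$
in $H^k(B_1)$.

For $r\ge1$, an induction on \eqref{eq:system} shows that $u_\si^{(j)}/u_\si$
is a polynomial in $r,1/r,z,g,\si$, depending only on $j$ and $d$. Here
$0<z\le C$ by \eqref{eq:z}, and $|g|\le C|\ell_\si|\le C\jap r^2$ by
\eqref{eq:ell}. Thus $|u_\si^{(j)}|\le C_jr^{m_j}u_\si$ for some $m_j$, and
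\eqref{eq:decay} bounds $u_\si$ in $H^k(\R^d\setminus B_1)$.
\end{proof}

\subsection{The linearized operator}

In terms of $\ell_\si$,
\[
  V_\si=-\ell_\si\int_0^1e^{\theta\si\ell_\si}\,\dd\theta-2e^{\si\ell_\si},
  \qquad
  h_\si=u_\si\ell_\si^2\int_0^1\theta\,e^{\theta\si\ell_\si}\,\dd\theta .
\]
At $\si=0$, these formulas define $V_0=r^2-d-2$ and
$h_0=\frac12(d-r^2)^2u_0$. Since $\ell_\si\le C$, we have
$|e^{\theta\si\ell_\si}-1|\le C\si|\ell_\si|$. So \eqref{eq:ell} and
\eqref{eq:diff} imply
\begin{equation}\label{eq:Vh}
  |V_\si-V_0|\le C\si\jap r^4,\qquad
  |h_\si-h_0|\le C\si\jap r^8(u_\si+u_0).
\end{equation}
Let $\cL_0=-\Delta+V_0$. For radial $p$, we have
$\cL_0(pu_0)=(-\Delta p+2rp'-2p)u_0$. The operator in parentheses sends $1$,
$r^2$, $r^4$ to $-2$, $2r^2-2d$, $6r^4-4(d+2)r^2$ respectively. Hence
\begin{equation}\label{eq:mu}
  \cL_0\mu_0=h_0 .
\end{equation}
The idea of comparing the linearized operator with the harmonic oscillator
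$\cL_0$ is that of \cite[Section~4.4]{CCFP}. It can be carried out without
following any eigenvalue.

\begin{lemma}\label{lem:inverse}
For $\si$ small and all $\psi\in H^2_r$, we have
$\|\psi\|_{H^1}\le C\|\cL_\si\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $R=\sqrt{d+4}$, so that $V_0(R)=2$. The potential $V_\si$ increases with
$r$, because $u_\si$ decreases. By \eqref{eq:Vh}, for small $\si$ we thus have
$V_\si\ge1$ outside $B_R$ and $V_\si\ge-C$ in $B_R$. Consequently
\begin{equation}\label{eq:Garding}
  \|\psi\|_{H^1}^2\le\langle\cL_\si\psi,\psi\rangle_{L^2}
  +C\|\psi\|_{L^2(B_R)}^2 .
\end{equation}
If the lemma fails, there are $\si_n\to0$ and $\psi_n\in H^2_r$ with
$\|\psi_n\|_{H^1}=1$ and $\cL_{\si_n}\psi_n\to0$ in $L^2$. A subsequence
converges to some $\psi\in H^1_r$, weakly in $H^1$ and strongly in
$L^2_{\rm loc}$. By \eqref{eq:Garding}, $\psi\ne0$. By \eqref{eq:Vh},
$(-\Delta+|x|^2)\psi=(d+2)\psi$ in the sense of distributions. But the $L^2$
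solutions of this equation are spanned by the Hermite functions
$x_je^{-|x|^2/2}$, $1\le j\le d$. They are odd, whereas $\psi$ is radial, a
contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:log}}

By \eqref{eq:chi} and \eqref{eq:mu},
\[
  \cL_\si(\chi_\si-\mu_0)=h_\si-h_0-(V_\si-V_0)\mu_0 .
\]
The right hand side is $\cO(\si)$ in $L^2\cap L^\infty$, by \eqref{eq:Vh} and
\eqref{eq:decay}. Lemma~\ref{lem:inverse} gives
$\|\chi_\si-\mu_0\|_{H^1}\le C\si$. Since $u_\si\to u_0$ in $L^2$, we may
integrate from $\si=0$:
\[
  \si e_\si=u_\si-u_0-\si\mu_0=\int_0^\si(\chi_s-\mu_0)\,\dd s,
  \qquad\text{so}\qquad \|\si e_\si\|_{H^1}\le C\si^2 .
\]
By Lemma~\ref{lem:Hk}, $\si e_\si$ is bounded in $H^{4k}$. Therefore
\[
  \|\si e_\si\|_{H^k}\le
  C\|\si e_\si\|_{L^2}^{3/4}\|\si e_\si\|_{H^{4k}}^{1/4}\le C_k\si^{3/2},
\]
and $e_\si\to0$ in $H^k$. The convergences in $\cC^{2,\gamma}(\R^d)$ and
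$\cC^\infty_{\rm loc}$ follow by Sobolev embedding.

It remains to consider $\alpha'$. As $V_\si$ is uniformly bounded on $B_1$, the
local estimate
\[
  |\psi(0)|\le C\bigl(\|\psi\|_{L^2(B_1)}+\|\cL_\si\psi\|_{L^\infty(B_1)}\bigr)
\]
holds with $C$ independent of $\si$ (see \cite[Theorem~8.17]{GT}; it is
elementary for $d=1$). Applied to $\psi=\chi_\si-\mu_0$, it gives
$\alpha'(\si)=\chi_\si(0)=\mu_0(0)+\cO(\si)$. Since $\alpha(\si)\to e^{d/2}$,
the function $\alpha$ is $\cC^1$ up to $\si=0$, with
$\alpha'(0)=\mu_0(0)=\frac{d(d-4)}{12}e^{d/2}$. \qed

\section{The limit $\si\to\si_*$: convergence to the Aubin--Talenti soliton}
\label{sec:alg}

In this section $d\ge3$ and $\si$ is close to $\si_*$, so that $\delta$ is
small.

\subsection{Uniform decay}

By \eqref{eq:beta}, $1/\epsilon=1+d\si\beta$. In the variables
\eqref{eq:scale}, Proposition~\ref{prop:key} thus gives
\[
  0<\epsilon\le\frac{\delta}{\delta+d\si},\qquad
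  w_\si(\rho)\le\Bigl(1+\frac{\si(1-\epsilon)}{2d}\,\rho^2\Bigr)^{-1/\si}.
\]
In particular $\epsilon\to0$, and the coefficient of $\rho^2$ tends to
$\si_*/(2d)=a$. As $1/\si>(d-2)/2$, it follows that
\begin{equation}\label{eq:wdecay}
  0<w_\si(\rho)\le C\jap\rho^{2-d}.
\end{equation}
Let $f_\si(t)=t^{2\si+1}-\epsilon t$. Integrating \eqref{eq:w} once, we obtain
\begin{equation}\label{eq:int}
  -w_\si'(\rho)=\rho^{1-d}\int_0^\rho s^{d-1}f_\si(w_\si(s))\,\dd s .
\end{equation}
For $\si$ close to $\si_*$, we have $(d-2)(2\si+1)\ge d+1$, so
$f_\si(w_\si(s))\le C\jap s^{-d-1}$ by \eqref{eq:wdecay}. Hence
\begin{equation}\label{eq:wprime}
  0\le-w_\si'(\rho)\le C\jap\rho^{1-d}.
\end{equation}

\subsection{Convergence in $W^{1,\infty}$ and in $H^1_r$}

Local convergence is the continuous dependence for the initial value problem,
as in \cite[Proposition~5.1]{CCFP}. The soliton $w_*$ satisfies \eqref{eq:int}
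with $f_*(t)=t^{2\si_*+1}$, which is Lipschitz on $[0,1]$ with constant
$L=2\si_*+1$. Since $\epsilon\to0$, we have
$\eta_\si:=\max_{[0,1]}|f_\si-f_*|\to0$. Put
$m(\rho)=\eta_\si+L\max_{[0,\rho]}|w_\si-w_*|$. Subtracting the two integral
equations, we get
\[
  |w_\si'(\rho)-w_*'(\rho)|\le\frac\rho d\,m(\rho),\qquad\text{so}\qquad
  m(\rho)\le\eta_\si+\frac Ld\int_0^\rho s\,m(s)\,\dd s .
\]
Gr\"onwall's lemma gives $m(\rho)\le\eta_\si e^{L\rho^2/(2d)}$. Thus
$w_\si\to w_*$ and $w_\si'\to w_*'$ locally uniformly.

By \eqref{eq:wdecay} and \eqref{eq:wprime}, both convergences are uniform on
$[0,\infty)$. The majorant $\jap\rho^{1-d}$ is in $L^2(\R^d)$ for $d\ge3$, and
the majorant $\jap\rho^{2-d}$ is in $L^2(\R^d)$ for $d\ge5$. By dominated
convergence, $w_\si'\to w_*'$ in $L^2_r$ for $d\ge3$, and $w_\si\to w_*$ in
$H^1_r$ for $d\ge5$.

\subsection{End of the proof of Theorem~\ref{th:alg}}

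Let $d\ge5$. As in \cite{CCFP}, the rate is read off from the Pohozaev
identity. Under \eqref{eq:scale}, the identity \eqref{eq:Poh} becomes
\[
  \frac{\epsilon(\si)}{\si_*-\si}
  =\frac{d-2}{d\si}\,\frac{\|w_\si'\|_{L^2}^2}{\|w_\si\|_{L^2}^2}
  \longrightarrow
  \frac{(d-2)^2}{2d}\,\frac{\|w_*'\|_{L^2}^2}{\|w_*\|_{L^2}^2}.
\]
With $t=a\rho^2$, we have $w_*^2=(1+t)^{2-d}$ and
$(w_*')^2=\frac{d-2}d\,t(1+t)^{-d}$. In terms of Euler's Beta function,
\[
  \frac{\|w_*'\|_{L^2}^2}{\|w_*\|_{L^2}^2}
  =\frac{d-2}d\,\frac{B(\frac d2+1,\frac d2-1)}{B(\frac d2,\frac d2-2)}
  =\frac{d-2}d\,\frac{\frac d2(\frac d2-2)}{(d-1)(d-2)}
  =\frac{d-4}{4(d-1)} .
\]
Hence $\epsilon(\si)\sim c_d(\si_*-\si)$. Finally
$\alpha=\epsilon^{-1/(2\si)}$, so
\[
  \ln\bigl(\alpha\,\epsilon^{(d-2)/4}\bigr)
  =-\frac{\si_*-\si}{2\si\si_*}\,\ln\epsilon\longrightarrow0 ,
\]
which is the stated asymptotic formula for $\alpha$. \qed

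\end{document}
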